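\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\del}{\partial}
\newcommand{\too}{\longrightarrow}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\MH}{\mathsf{MH}}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\title{Magnitude cohomology and isometry type of Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
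\maketitle

\begin{abstract}
We prove that a closed Riemannian manifold of dimension at least two is determined up to isometry, among all complete Riemannian manifolds, by its magnitude cohomology ring, provided that its metric is generic or has no conjugate points. This is a Riemannian counterpart of Hepworth's recovery theorem for discrete metric spaces. The manifold is also determined by its magnitude homotopy types with fixed endpoints. Some hypothesis is necessary, since all unit spheres of dimension at least two have isomorphic rings.
\end{abstract}

\section{Introduction}

The {\it magnitude homology} was introduced by Hepworth and Willerton (\cite{HW}) for graphs, and by Leinster and Shulman (\cite{LS}) for metric spaces. A basic problem is to decide how much geometry it retains. The groups themselves forget a great deal. For instance, Asao, Tajima and Yoshinaga (\cite{ATY}) proved that neither they nor the magnitude homotopy type can distinguish a metric fibration from a product. For discrete spaces, the lost information is carried by a ring structure: Hepworth's {\it recovery theorem} (\cite{H} Theorem 3.1) says that a metric space whose non-zero distances are bounded away from zero is determined by its magnitude cohomology ring $\MH^\ast_\ast$. His proof reads off the distances from $\MH^1_\ast$, which vanishes for every geodesic space, and he observed that the theorem fails for convex sets. In this article, we prove a recovery theorem for closed Riemannian manifolds.

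Throughout, manifolds are connected and without boundary, and Riemannian metrics are $C^\infty$ and complete. A property is {\it generic} if it holds on a residual set of metrics in the $C^\infty$ topology.

\begin{thm}[Corollary \ref{main}]\label{intro1}
Let $M$ be a closed manifold of dimension $n\geq 2$, equipped with either a generic Riemannian metric or any Riemannian metric without conjugate points. If $N$ is any Riemannian manifold with an isomorphism of bigraded rings
\[
\MH^\ast_\ast(M)\cong \MH^\ast_\ast(N),
\]
then $N$ is isometric to $M$.
\end{thm}

\begin{thm}[Corollary \ref{main}]\label{intro2}
Let $M$ be as above, and let $N$ be any Riemannian manifold. The following are equivalent for a bijection of sets $f: M\too N$.
\begin{enumerate}
\item $f$ is an isometry.
\item The magnitude homotopy types of \cite{TY} satisfy $\mathcal{M}^\ell(M;x,y)\simeq \mathcal{M}^\ell(N;fx,fy)$ for all $x,y,\ell$.
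\item $\MH_{2,\ell}(M;x,y)\cong \MH_{2,\ell}(N;fx,fy)$ for all $x,y,\ell$.
\end{enumerate}
\end{thm}

In particular, both theorems apply to every closed manifold of non-positive curvature and dimension at least two. We make no assumption on the dimension, compactness or curvature of $N$, and the isomorphisms are purely algebraic. The groups alone would not suffice, since for a flat torus they depend only on the injectivity radius and the diameter. Neither theorem holds for all metrics, as the round spheres show (Example \ref{examples}). We do not classify the exceptional metrics.

Our starting point is Gomi's computation (\cite{G}) of the magnitude homology of a Riemannian manifold in terms of pairs of points joined by several minimizing geodesics. We solve the corresponding inverse problem. For finite metric spaces, the recovery from magnitude homotopy types with fixed endpoints is due to Tajima and Yoshinaga (\cite{TY} Theorem 4.15). Do\~na Mateo and Leinster (\cite{DL}) classified closed Euclidean sets up to magnitude homology equivalence, a relation in which the isomorphisms are induced by maps of metric spaces. Theorem \ref{intro2} also resembles the Beckman--Quarles theorem (\cite{BQ}) and its Riemannian versions by Mainkar and Schmidt (\cite{MS}). The latter start from a small preserved distance, whereas every distance known to us is at least the injectivity radius.

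The idea of the proof is as follows. An isomorphism of rings gives a bijection $f$ which preserves the pairs joined by several minimizing geodesics, and the distances of these pairs. We locate points uniquely by finite configurations of such pairs. It follows that the graph of $f$ is $\sigma$-compact, and then that $f$ is a diffeomorphism (Theorem \ref{diffeo}). Next, two minimizing geodesics from $x$ to $y$ give a chord of the unit sphere of $T_x^\ast M$, and we show that the line containing this chord is the same for both metrics (Corollary \ref{chord}). If there are no conjugate points, these lines meet at enough points of the sphere to determine it, except for some flat surfaces which we treat directly. For a generic metric we count jets instead. The chords reduce the $k$-jets of a competing metric to $O(k)$ parameters, and impose at least $k^2/2$ independent conditions.

Section \ref{prelim} translates the problem into geometry, and Section \ref{smooth} recovers the smooth structure. Metrics without conjugate points are treated in Section \ref{noconj}, and generic metrics in Section \ref{generic}. Section \ref{appendix} is an appendix on the ring structure, needed only for the example of spheres.

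\section{Reduction to the cut locus}\label{prelim}

\subsection{magnitude cohomology}

\begin{df}
Let $(X,d)$ be a metric space. We write $x\prec y\prec z$ when $d(x,y)+d(y,z)=d(x,z)$.
\begin{enumerate}
\item Let $\MC_{k,\ell}(X;x,y)$ be the free abelian group on the tuples $(x_0,\dots,x_k)$ with $x_0=x$, $x_k=y$, $x_i\neq x_{i+1}$ and $\sum_i d(x_i,x_{i+1})=\ell$. We put
\[
\del(x_0,\dots,x_k)=\sum_{x_{i-1}\prec x_i\prec x_{i+1}}(-1)^i(x_0,\dots,\hat{x}_i,\dots,x_k),
\]
and denote the homology by $\MH_{k,\ell}(X;x,y)$. The direct sums over all $x,y$ are denoted by $\MC_{k,\ell}(X)$ and $\MH_{k,\ell}(X)$.
\item The {\it magnitude cohomology} $\MH^k_\ell(X)$ is the cohomology of $\Hom(\MC_{\ast,\ell}(X),\Z)$. It is a bigraded ring under $(\alpha\beta)(x_0,\dots,x_{j+k})=\alpha(x_0,\dots,x_j)\beta(x_j,\dots,x_{j+k})$, where a cochain is extended by zero to tuples of other lengths.
\end{enumerate}
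\end{df}

The only property of $\mathcal{M}^\ell(X;x,y)$ that we use is that its reduced homology is $\MH_{\ast,\ell}(X;x,y)$.

Let $M$ be a Riemannian manifold. A {\it segment} is a minimizing geodesic of unit speed. Let $m(x,y)$ be the cardinality of the set of segments from $x$ to $y$. Let $V_{xy}$ be the kernel of the augmentation of the free abelian group on this set.

\begin{prop}[\cite{G}]\label{gomi}
We have $\MH_{1,\ell}(M)=0$. The group $\MH_{2,\ell}(M;x,y)$ is isomorphic to $V_{xy}$ if $\ell=d(x,y)$, and is zero otherwise.
\end{prop}

\begin{df}
We put $K=K(M)=\{(x,y)\in M\times M\mid m(x,y)\geq 2\}$.
\begin{enumerate}
\item A bijection $f:M\too N$ of Riemannian manifolds is a {\it cut isomorphism} if $m(fx,fy)=m(x,y)$ for all $x,y$, and $d(fx,fy)=d(x,y)$ for all $(x,y)\in K$. It need not be continuous.
\item We call $M$ {\it rigid} if every cut isomorphism from $M$ to a Riemannian manifold is an isometry.
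\end{enumerate}
\end{df}

The use of idempotents in the next proof is taken from \cite{H} Proposition 3.6.

\begin{prop}\label{ringtocut}
An isomorphism of bigraded rings $\MH^\ast_\ast(M)\cong\MH^\ast_\ast(N)$ induces a cut isomorphism $M\too N$.
\end{prop}

\begin{proof}
The primitive idempotents of $\MH^0_0(M)=\Z^M$ are the characteristic functions $e_x$ of the points, so we obtain a bijection $M\too N$. By Proposition \ref{gomi} and the universal coefficient theorem, $e_x\MH^2_\ell(M)e_y$ is $\Hom(V_{xy},\Z)$ for $\ell=d(x,y)$, and is zero otherwise. The segments from $x$ to $y$ form a compact metrizable space, so $m(x,y)$ is finite, $\aleph_0$ or $2^{\aleph_0}$. Hence this group determines $m(x,y)$.
\end{proof}

\begin{eg}\label{examples}
\begin{enumerate}
\item For unit spheres $S^m$ and $S^n$ with $m,n\geq 2$, every bijection commuting with the antipodal maps is a cut isomorphism. By Proposition \ref{cuttoring}, the rings $\MH^\ast_\ast(S^m)$ and $\MH^\ast_\ast(S^n)$ are isomorphic.
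\item Let $M$ be a flat torus of dimension at least two, with injectivity radius $r$ and diameter $r'$. For each $x$, the distances of the pairs $(x,y)\in K$ fill the interval $[r,r']$. By Gomi's formula \eqref{tensor}, the group $\MH_{2k,\ell}(M)$ is free of rank $2^{\aleph_0}$ for $kr\leq \ell\leq kr'$, and all the other groups vanish.
\end{enumerate}
\end{eg}

\subsection{regular pairs}

Let $n=\dim M\geq 2$. The set $\Cut\subset M\times M$ of pairs of mutual cut points is closed and contains $K$. The set $K$ is $\sigma$-compact, since the pairs joined by two segments at an angle at least $1/j$ form a closed set. For a symmetric subset $A\subset M\times M$, we write $A(x)=\{y\mid (x,y)\in A\}$. Recall that two distinct segments from $x$ to points of $\Cut(x)$ meet only at common endpoints. We denote differentials by $D$.

The {\it covectors} of a segment $\gamma:[0,\ell]\too M$ from $x$ to $y\neq x$ are $\xi=-\dot\gamma(0)^\flat$ and $\eta=\dot\gamma(\ell)^\flat$. If $c$ is the midpoint of $\gamma$, the function $d(\cdot,c)+d(c,\cdot)$ is smooth near $(x,y)$ and touches $d$ from above there, with differential $(\xi,\eta)$. Thus we have the following form of the first variation formula.
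\begin{quote}
(FV) If the restriction of $d$ to a submanifold of $M\times M$ is differentiable at $(x,y)$, then its differential is the restriction of $(\xi,\eta)$, for every segment from $x$ to $y$.
\end{quote}

\begin{df}
A pair $(x,y)$ is {\it regular} if there are exactly two segments $\gamma_0,\gamma_1$ from $x$ to $y$, and $y$ is not conjugate to $x$ along either. We denote the set of regular pairs by $R=R(M)$.
\end{df}

Near a regular pair, we have $d=\min(d_0,d_1)$, where the smooth function $d_i$ is the length of the geodesic close to $\gamma_i$. There the sets $R$, $K$ and $\Cut$ all coincide with $\{d_0=d_1\}$. For $a\in\R$, we put
\[
(\xi_a,\eta_a)=(1-a)Dd_0+aDd_1,\qquad (\nu,\mu)=Dd_1-Dd_0.
\]
We write $\xi_a(x,y)$ and so on to indicate the pair. The covectors of $\gamma_i$ are $(\xi_i,\eta_i)$, so $\nu$ and $\mu$ are non-zero. Hence $R$ is a hypersurface which is open in $\Cut$, and both projections $R\too M$ are submersions. The hypersurface $R(x)$ has conormal $\mu(x,y)=\nu(y,x)$ at $y$.

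\begin{lem}\label{basic}
Let $(x,y)\in R$.
\begin{enumerate}
\item For $i=0,1$, the map $\xi_i(x,\cdot)$ from $R(x)$ to the unit sphere of $T^\ast_xM$ is a local diffeomorphism at $y$.
\item Suppose that $d(z,y)=d(x,y)$, and that the covector at $y$ of some segment from $z$ agrees with $\eta_0$ on $T_yR(x)$. Then $z=x$.
\item For $z\neq x$, we have $d(z,\cdot)\neq d(x,\cdot)$ on a dense open subset of $R(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\mu(\dot\gamma_i)\neq 0$ because $\eta_0,\eta_1$ are distinct unit covectors. So $\gamma_i$ is transversal to $R(x)$, and (1) follows since $y$ is not a conjugate point. In (2), the covector is some $\eta_a$ of norm one, so $a\in\{0,1\}$ and the segment is $\gamma_a$. Finally, (3) follows from (2) and (FV).
\end{proof}

We denote the Hausdorff measures by $\cH^k$.

\begin{prop}[\cite{Heb}, \cite{IT}; see also \cite{AG} Section 2.4]\label{hebda}
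For every $x\in M$, we have $\cH^{n-1}(\Cut(x)\setminus R(x))=0$.
\end{prop}

Hence $\Cut(x)$ has $\sigma$-finite $\cH^{n-1}$-measure. Also, every subset of $\Cut(x)$ of topological dimension at least $n-1$ meets $R(x)$, since it has positive $\cH^{n-1}$-measure (\cite{HuW} Chapter VII).

\begin{df}
A regular pair is {\it bent} if $\xi_0+\xi_1\neq 0$ and $\eta_0+\eta_1\neq 0$. A closed Riemannian manifold of dimension $n\geq 2$ is {\it ample} if it satisfies the following.
\begin{enumerate}
\item[(A1)] For every $x$, the covectors $\nu(x,y)$ with $y\in R(x)$ span $T^\ast_xM$.
\item[(A2)] There is a bent pair.
\end{enumerate}
\end{df}

\begin{lem}\label{saturate}
Let $M$ be ample. If a non-empty set $A\subset M$ satisfies $R(x)\subset A$ for all $x\in A$, then $A=M$.
\end{lem}

\begin{proof}
Let $x\in M$. By (A1), there are $y\in R(x)$ and $b\in R(y)$ such that $R(x)$ and $R(b)$ are transversal at $y$. Then $R(x')$ meets $R(b)$ for all $x'$ near $x$. So the classes of the equivalence relation generated by $R$ are open, and there is only one.
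\end{proof}

\section{Recovery of the smooth structure}\label{smooth}

In this section, $f:M\too N$ is a cut isomorphism, and $M$ is ample unless otherwise stated. An {\it arc through} a point is a compact smooth embedded arc having that point in its interior.

\subsection{continuity}

\begin{df}
\begin{enumerate}
\item A subset $A\subset M$ is {\it tame} if the graph of $f|_A$ is $\sigma$-compact.
\item Let $P_k(M)$ be the manifold of tuples $(y;a_1,\dots,a_k)$ with $(y,a_i)\in R$ for all $i$. An element of $P_n(M)$ is a {\it star} if the pair $(y,a_1)$ is bent, the covectors $\nu(y,a_i)$ form a basis, and
\begin{equation}\label{span}
\text{the covectors }\xi_0(y,a_i),\ \xi_1(y,a_i)\ (1\leq i\leq n-1)\text{ span }T_y^\ast M.
\end{equation}
\end{enumerate}
\end{df}

Stars form an open subset of $P_n(M)$. To see that it is non-empty, take a bent pair $(y,a_1)$, and extend $\nu_1=\nu(y,a_1)$ to a basis $\nu_i=\nu(y,a_i)$ by (A1). The covector $(\xi_0+\xi_1)(y,a_1)$ is non-zero and orthogonal to $\nu_1$. After reordering $a_2,\dots,a_n$, it is therefore not in the span of $\nu_1,\dots,\nu_{n-1}$, which gives \eqref{span}.

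For a star, the set $R(a_1)\cap\dots\cap R(a_{n-1})$ is a smooth curve near $y$, transversal to $R(a_n)$. We first show that a short arc of this curve is tame.

\begin{lem}\label{separate}
Let $w\in M$, and let $S_1,\dots,S_{n-1}$ be non-empty open subsets of $R(w)$. Let $Z\subset M\setminus\{w\}$ be compact with $\cH^{n-1}(Z)=0$. Then there are $b_i\in S_i$ such that no $z\in Z$ satisfies $d(z,b_i)=d(w,b_i)$ for all $i$.
\end{lem}

\begin{proof}
Take a closed coordinate ball in $S_i$, and let $B_i$ be the concentric ball of half the radius. On the larger ball, consider $u_z=d(z,\cdot)^2-d(w,\cdot)^2$ for $z\in Z$. The second term is smooth there. Since $M$ is closed, the functions $u_z$ are uniformly Lipschitz and uniformly semiconcave. In particular, the coordinate Laplacians $\Delta u_z$ are measures whose total variations on a compact subset of the interior are uniformly bounded.

There is $\delta>0$ such that $|\nabla u_z|\geq\delta$ at every point of differentiability where $|u_z|\leq\delta$. Otherwise (FV) and a limit of segments would give a point $z\in Z$ satisfying the hypothesis of Lemma \ref{basic} (2) for some pair $(w,b)$, contrary to $w\notin Z$.

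For $0<\varepsilon\leq\delta$, put $\chi(s)=\max(-\varepsilon,\min(s,\varepsilon))$. Let $\psi\geq 0$ be a smooth cutoff function equal to $1$ on $B_i$. Integration by parts gives
\[
\delta^2\vol\{b\in B_i\mid |u_z(b)|<\varepsilon\}\leq\int\psi\,\nabla\chi(u_z)\cdot\nabla u_z
=-\int\chi(u_z)\,(\nabla\psi\cdot\nabla u_z+\psi\Delta u_z)\leq C\varepsilon,
\]
with $C$ independent of $z$.

Now cover $Z$ by small balls with centers $z_j\in Z$ and radii $r_j$. If $(b_i)\in\prod_i B_i$ fails the conclusion, then there is $j$ such that $|u_{z_j}(b_i)|<C'r_j$ for all $i$. So the failing tuples have measure at most $C''\sum_j r_j^{n-1}$, which can be made arbitrarily small.
\end{proof}

\begin{lem}\label{arc}
For a star $(y;a_1,\dots,a_n)$, some arc $C\subset R(a_1)\cap\dots\cap R(a_{n-1})$ through $y$ is tame.
\end{lem}

\begin{proof}
For a point $t$ of the curve near $y$, consider the following conditions on $t^\ast\in M$:
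\begin{equation}\label{cond1}
(t^\ast,a_i)\in K,\qquad d(t^\ast,a_i)=d(t,a_i)\qquad(1\leq i\leq n-1).
\end{equation}
For $t^\ast$ near $y$, they prescribe both $d_0(t^\ast,a_i)$ and $d_1(t^\ast,a_i)$. By \eqref{span}, there is an open neighborhood $O$ of $y$ in which $t^\ast=t$ is the only solution. We add conditions which exclude the points outside $O$.

Fix $y^\ast\notin O$. Since $(y,a_1)$ is bent, $d(y,\cdot)$ has no critical point on $R(y)$ near $a_1$. The set $\Cut(y^\ast)$ meets all but countably many metric spheres about $y^\ast$ in $\cH^{n-1}$-null sets. By Lemma \ref{basic} (3), we can thus choose $w\in R(y)$ near $a_1$ such that the compact set
\[
Z=\{z\in\Cut(y^\ast)\mid d(y^\ast,z)=d(y,w)\}
\]
is $\cH^{n-1}$-null and does not contain $w$. By (A1) and Lemma \ref{separate}, there are $b_1,\dots,b_{n-1}\in R(w)$ with two properties. First, the conormals of $R(y),R(b_1),\dots,R(b_{n-1})$ at $w$ form a basis. Second, no point of $Z$ has the same distances to all the $b_i$ as $w$. By the first property, $w$ extends to a continuous map $t\mapsto w(t)\in R(t)\cap\bigcap_iR(b_i)$. Consider the following condition on $t^\ast$:
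\begin{equation}\label{cond2}
\begin{gathered}
\text{there is }w^\ast\in K(t^\ast)\cap K(b_1)\cap\dots\cap K(b_{n-1})\text{ such that}\\
d(t^\ast,w^\ast)=d(t,w(t))\text{ and }d(b_i,w^\ast)=d(b_i,w(t))\text{ for all }i.
\end{gathered}
\end{equation}
It holds for $t^\ast=t$. It fails for all $(t,t^\ast)$ near $(y,y^\ast)$, since otherwise a limit of the points $w^\ast$ would lie in $Z$ and contradict the second property.

As $M\setminus O$ is compact, \eqref{cond1} and finitely many conditions of the form \eqref{cond2} have the unique solution $t^\ast=t$, for all $t$ in a short arc $C$. Write the same conditions in $N$, with $fa_i,fb_i$ in place of $a_i,b_i$ and with the same real numbers on the right hand sides. Since $f$ is a cut isomorphism, their unique solution is $ft$. The set $K(N)$ is $\sigma$-compact, and the right hand sides are continuous in $t$. Hence the graph of $f|_C$ is a projection of a $\sigma$-compact set.
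\end{proof}

\begin{lem}\label{locate}
Let $S$ be a non-empty open subset of $R(z)$. Suppose that through each point of $S$ there is a tame arc transversal to $S$. Then $z$ has a tame neighborhood.
\end{lem}

\begin{proof}
By Lemma \ref{basic} (1), there are $y_1,\dots,y_n\in S$ such that the $\xi_0(z,y_i)$ form a basis. Then $z$ has an open neighborhood $O$ on which $(d_0(\cdot,y_i'))_{i\leq n}$ is injective whenever each $y_i'$ is close to $y_i$. By Lemma \ref{basic} (3) and compactness, there are further points $y_{n+1},\dots,y_k\in S$ such that no point outside $O$ has the same distances to all of them as $z$.

For $t$ near $z$, let $y_i(t)$ be the point near $y_i$ where $R(t)$ meets the tame arc through $y_i$. For $t$ in a small compact neighborhood $U$ of $z$, the only $t^\ast\in\bigcap_iK(y_i(t))$ with $d(t^\ast,y_i(t))=d(t,y_i(t))$ for all $i$ is $t$. Hence the graph of $f|_U$ is
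\[
\{(t,p)\in U\times N\mid (p,fy_i(t))\in K(N)\text{ and }d(p,fy_i(t))=d(t,y_i(t))\text{ for all }i\}.
\]
This is $\sigma$-compact, because each map $t\mapsto fy_i(t)$ has a $\sigma$-compact graph.
\end{proof}

\begin{prop}\label{cont}
We have $\dim N=n$, and $f$ is a topological open embedding on a dense open set $\Omega\subset M$.
\end{prop}

\begin{proof}
Take a star $(y;a_1,\dots,a_{n-1},z)$. Every point of $R(z)$ near $y$ is the first entry of a star with last entry $z$. By Lemmas \ref{arc} and \ref{locate}, the point $z$ has a tame neighborhood. By Lemmas \ref{locate} and \ref{saturate}, so does every point. Thus the graph of $f$ is a countable union of compact sets.

The map $f$ is continuous on the projection to $M$ of each of these sets. By Baire's theorem, the interiors of the projections have a dense union $\Omega$. In the same way, $f^{-1}$ is continuous on a dense open subset of $N$. Both assertions now follow from invariance of domain.
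\end{proof}

\subsection{smoothness}

We use twice that a locally injective smooth map is an immersion at some point, which follows from the constant rank theorem.

\begin{lem}\label{seed}
The map $f$ is a local diffeomorphism on some non-empty open set.
\end{lem}

\begin{proof}
Let $R^\circ$ be the set of $(x,y)\in R\cap(\Omega\times\Omega)$ with $(fx,fy)\in R(N)$. It is open in $R$, and $f$ maps it homeomorphically onto an open subset of $R(N)$. It is also dense in $R$. Indeed, $R\cap(\Omega\times\Omega)$ is dense because the projections are submersions. For $x\in\Omega$, the image of a non-empty open subset of $R(x)\cap\Omega$ is an $(n-1)$-dimensional subset of $\Cut(fx)$, so it meets $R(fx)$ by Proposition \ref{hebda}. It follows that the set $P_k^\circ\subset P_k(M)$ of tuples with all $(y,a_i)\in R^\circ$ is open and dense.

Consider the smooth map
\[
\Lambda_M:P_{n-1}(M)\too M^{n-1}\times\R^{n-1};\qquad (y;(a_i))\mapsto((a_i),(d(y,a_i))).
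\]
It is an immersion exactly where \eqref{span} holds. Let $Q\subset P^\circ_{n-1}$ be the non-empty open set obtained from the stars in $P_n^\circ$ by deleting the last entry. Then $\Lambda_M$ is locally injective on $Q$. So $\Lambda_N$ is locally injective on the open set $f(Q)$, and is an immersion at some point of it. We obtain a star $(y;a_1,\dots,a_{n-1},z)\in P^\circ_n$ whose image in $N$ also satisfies \eqref{span}.

The map $G=(d_0(\cdot,fa_i),d_1(\cdot,fa_i))_{i\leq n-1}$ is then an embedding near $fy$. For $t\in\bigcap_{i\leq n-1}R(a_i)$ near $y$, the point $G(ft)=(d(t,a_i),d(t,a_i))_i$ depends smoothly on $t$. Since $f$ is continuous at $y$, it is smooth on an arc through $y$ transversal to $R(z)$. Our conditions on the star are open, so the same is true at every point of a neighborhood $S$ of $y$ in $R(z)$.

As $f(S)$ is a neighborhood of $fy$ in $R(fz)$, there are $y_1,\dots,y_n\in S$ such that the $\xi_0(fz,fy_i)$ form a basis. For $t$ near $z$, let $y_i(t)$ be the intersection of $R(t)$ with the arc through $y_i$. We have
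\[
d_0(ft,fy_i(t))=d(t,y_i(t))\qquad(1\leq i\leq n),
\]
where $fy_i(t)$ and the right hand sides are smooth in $t$. By the implicit function theorem and the continuity of $f$ at $z$, the map $f$ is smooth near $z$. Being injective, it is a local diffeomorphism somewhere.
\end{proof}

The next lemma holds for any cut isomorphism between $n$-manifolds, ample or not.

\begin{lem}\label{propagate}
Let $(x,y)\in R$, and suppose that $f$ is a local diffeomorphism near $y$. Then it is a local diffeomorphism near $x$. Moreover, the covectors of the two segments from $fx$ to $fy$ pull back to $(\xi_a,\eta_a)$ and $(\xi_b,\eta_b)$ for some $a\neq b$.
\end{lem}

\begin{proof}
Let $|\cdot|'$ be the norm pulled back from $N$ near $y$, and let $(x',y')\in R$ be close to $(x,y)$. On the hypersurface $R(x')$, we have $d(fx',f(\cdot))=d_0(x',\cdot)$. By (FV), the covector at $fy'$ of each of the two segments from $fx'$ pulls back to some $\eta_a(x',y')$. So the quadratic equation $(|\eta_a|')^2=1$ in $a$ has two distinct real roots, and these correspond to the two segments. The roots depend smoothly on $(x',y')$. Following one segment backwards from $fy'$ for the time $d(x',y')$, we see that $fx'$ is a smooth function of $(x',y')\in R$. Hence $f$ is smooth near $x$.

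Now $d\circ(f\times f)=d_0$ on $R$ near $(x,y)$. By the argument for (FV), the pair of covectors of a segment from $fx$ to $fy$ pulls back to a covector which agrees with $Dd_0$ on $TR$. So it pulls back to $(\xi_a,\eta_a)$, where $a$ is the corresponding root. The image of $f^\ast:T^\ast_{fx}N\too T_x^\ast M$ thus contains two distinct points of the line $\{\xi_a\}$, and hence contains $\xi_0(x,y)$. Varying $y$ in $R(x)$, we see from Lemma \ref{basic} (1) that $f^\ast$ is surjective.
\end{proof}

Lemmas \ref{seed}, \ref{propagate} and \ref{saturate} give the following.

\begin{thm}\label{diffeo}
Every cut isomorphism from an ample manifold to a Riemannian manifold is a diffeomorphism.
\end{thm}

We call a metric $g'$ on $M$ a {\it companion} of $g$ if the identity $(M,g)\too(M,g')$ is a cut isomorphism. By Theorem \ref{diffeo}, an ample metric is rigid as soon as it is its own only companion. In the following, $|\cdot|'$ is the $g'$-norm, and all other notation refers to $g$.

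\begin{cor}\label{chord}
Let $g$ be a metric on a closed manifold $M$, and let $g'$ be a companion of $g$.
\begin{enumerate}
\item For $(x,y)\in R$, the equations $|\xi_a|'=1$ and $|\eta_a|'=1$ have the same two distinct real roots. The corresponding pairs $(\xi_a,\eta_a)$ are the covectors of the two $g'$-segments from $x$ to $y$.
\item If $g$ is ample and $g'\neq g$, then $g'_x\neq g_x$ for a dense set of $x$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma \ref{propagate}. Suppose that $g'=g$ near $y$, and let $x\in R(y)$. For the regular pairs near $(x,y)$ the roots are $0$ and $1$, so $|\xi_0|'=1$. By Lemma \ref{basic} (1), we obtain $g'=g$ near $x$. Hence the interior of $\{g'=g\}$ is empty or equal to $M$, by Lemma \ref{saturate}.
\end{proof}

\section{Recovery of metrics without conjugate points}\label{noconj}

In this section, $(M,g)$ is closed, has dimension $n\geq2$, and has no conjugate points. The exponential maps of the universal cover $\wt M$ are diffeomorphisms. Since $M$ is a closed aspherical manifold, the deck group $\Gamma$ is torsion-free and not cyclic.

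\subsection{facets}

Fix $x\in M$ and a lift $\tilde x$. Let $S_x\subset T_xM$ be the unit sphere, and let $\tau:S_x\too\R$ be the cut time, which is continuous. The point $c(v)=\exp_{\tilde x}(\tau(v)v)$ runs over the boundary of the Dirichlet domain of $\tilde x$. For $\sigma\in\Gamma\setminus\{1\}$, we put
\[
B_\sigma=\{p\in\wt M\mid d(\tilde x,p)=d(\sigma\tilde x,p)\}.
\]
Apart from the one with direction $v$, the segments from $x$ to the image of $c(v)$ correspond to the $\sigma$ with $c(v)\in B_\sigma$. We denote their directions by $v_\sigma$. Thus $c(v_\sigma)=\sigma^{-1}c(v)$.

Three distinct unit covectors are affinely independent. Applying this to the differentials of the distance functions, we see that $B_\sigma$ is a smooth hypersurface, and that $B_\sigma\cap B_{\sigma'}$ has codimension two for $\sigma\neq\sigma'$. A ray from $\tilde x$ meets $B_\sigma$ transversally and, by the triangle inequality, at most once. So the radial projection $B_\sigma\too S_x$ is a smooth open embedding.

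The directions $v$ such that $c(v)$ lies in $B_\sigma$ and in no other $B_{\sigma'}$ form an open subset of $S_x$, and they lead to points of $R(x)$. We call its closure the {\it facet} $F_\sigma$, and put $\Sigma_x=\{\sigma\mid F_\sigma\neq\emptyset\}$. This set is finite, and the facets cover $S_x$. The diffeomorphism $\sigma^{-1}:B_\sigma\too B_{\sigma^{-1}}$ carries $c(F_\sigma)$ onto $c(F_{\sigma^{-1}})$. Since a generic path in $\wt M$ avoids all translates of the sets $B_\sigma\cap B_{\sigma'}$, the set $\Sigma_x$ generates $\Gamma$. It is closed under inversion, so $|\Sigma_x|\geq 4$.

\begin{lem}\label{noconjample}
The manifold $M$ is ample.
\end{lem}

\begin{proof}
Let $v\in S_x$, say $v\in F_\sigma$. The covector $(v-v_\sigma)^\flat$ is a limit of covectors $\nu(x,y)$, and it does not vanish on $v$. So no unit vector is annihilated by all the $\nu(x,y)$, which is (A1).

If $\eta_0+\eta_1=0$ at $(x,y)\in R$, then $y$ is the image of the midpoint of $\tilde x$ and $\sigma\tilde x$ for some $\sigma\in\Sigma_x$. There are finitely many such $y$ for each $x$, so these pairs form a closed nowhere dense subset of $R$. By symmetry the same holds for $\xi_0+\xi_1=0$, and (A2) follows.
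\end{proof}

\subsection{companions}

\begin{lem}\label{four}
Let $g'$ be a companion of $g$ with $g'_x\neq g_x$. Then $n=2$ and $|\Sigma_x|=4$.
\end{lem}

\begin{proof}
Consider the non-zero quadratic form $h(v)=(|v^\flat|')^2-|v|^2$ on $T_xM$. We first show that
\begin{equation}\label{ridge}
F_\sigma\cap F_{\sigma'}\subset\{h=0\}\qquad\text{for }\sigma\neq\sigma'.
\end{equation}
For $v\in S_x$ and $0<t<1$, the point $\exp_x(t\tau(v)v)$ is not in $K(x)$. So it is joined to $x$ by a unique $g'$-segment, whose covector $\theta(v,t)$ at $x$ is continuous in $(v,t)$. The set of cluster values of $\theta$ at a point $(v,1)$ is connected, being a decreasing intersection of compact connected sets. It consists of covectors of $g'$-segments to $\exp_x(\tau(v)v)$, and there are only finitely many of these because $g'$ is a companion. So it is a single point $\theta(v)$, which depends continuously on $v$.

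By Corollary \ref{chord} (1) and continuity, for $v\in F_\sigma$ the covector $-\theta(v)$ lies on the line through $v^\flat$ and $v_\sigma^\flat$. For $v\in F_\sigma\cap F_{\sigma'}$, the unit vectors $v,v_\sigma,v_{\sigma'}$ are distinct, so the two lines meet only at $v^\flat$. Thus $|v^\flat|'=|\theta(v)|'=1$, which proves \eqref{ridge}.

By \eqref{ridge}, each component of $S_x\setminus\{h=0\}$ lies in one facet and meets no other. Since $\{h=0\}$ is nowhere dense in $S_x$, each facet is the closure of a union of such components. The set $S_x\cap\{h>0\}$ has at most two components, and has two only if $h$ has positive index one. The same holds for $-h$. As $|\Sigma_x|\geq4$, we conclude that $|\Sigma_x|=4$ and that $h=\alpha\beta$ for independent linear forms $\alpha,\beta$. The facets are the four sets $\{\pm\alpha\geq0,\ \pm\beta\geq0\}$.

Suppose that $n\geq3$. Then $A=S_x\cap\{\alpha=\beta=0\}$ is non-empty. In each facet, $A$ is the set of points at which the tangent cone is neither the whole space nor a half space. This description is invariant under diffeomorphisms, so $\sigma^{-1}c(A)=c(A)$ for $\sigma\in\Sigma_x$. That is impossible, since $c(A)$ is compact and $\sigma$ has infinite order.
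\end{proof}

\begin{thm}\label{rigid1}
A closed Riemannian manifold of dimension at least two without conjugate points is rigid.
\end{thm}

\begin{proof}
By Lemma \ref{noconjample} and Theorem \ref{diffeo}, it suffices to exclude a companion $g'\neq g$. Suppose that there is one. By Corollary \ref{chord} (2) and Lemma \ref{four}, we have $n=2$, and $|\Sigma_x|=4$ for a dense set of $x$. So $\Gamma$ has two generators, and $M$ is a torus or a Klein bottle. By Hopf's theorem (\cite{Ho}), $g$ is flat. Then $|\Sigma_x|$ is the number of sides of the Dirichlet polygon. A side persists when $x$ moves slightly, so $|\Sigma_x|=4$ for every $x$.

For a Klein bottle, $\Gamma$ is generated by $(u,v)\mapsto(u+\alpha,-v)$ and $(u,v)\mapsto(u,v+\beta)$ for some $\alpha,\beta>0$. The polygon of $(0,0)$ is a rectangle, whose four sides persist for $\tilde x=(0,t)$ with small $t>0$. The closed disc whose diameter joins $\tilde x$ to the orbit point $(\alpha,\beta-t)$ contains no other orbit point. This gives a fifth side, a contradiction.

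For a torus, a Dirichlet polygon with four sides is a rectangle, so $M=\R^2/(2\alpha\Z\times2\beta\Z)$. For $|t|<\beta$, the pair $(x,x+(\alpha,t))$ is regular. It satisfies $\xi_a=-\eta_a$, and $\{\eta_a\}$ is the horizontal line at height $t/\sqrt{\alpha^2+t^2}$. By Corollary \ref{chord} (1), the $g'$-unit ellipses in the cotangent planes at $x$ and $x+(\alpha,t)$ meet this line in the same two points. If $t/\beta$ is irrational, the multiples of $(2\alpha,2t)$ are dense in the vertical circle. So these two points do not change when $x$ moves vertically. As this holds for infinitely many $t$, the whole ellipse does not change. The same applies horizontally, so $g'$ is translation invariant.

The flat metrics $g$ and $g'$ have the same cut locus of the origin, and hence the same Dirichlet polygon. On its boundary their norms agree, since the distances agree on $K$. Thus $g'=g$, a contradiction.
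\end{proof}

\section{Recovery of generic metrics}\label{generic}

Let $M$ be a closed manifold of dimension $n\geq2$. The space $\cG$ of Riemannian metrics on $M$ is a separable metrizable Baire space. We repeatedly use the following consequence of the Lindel\"of property: a map from a separable metrizable space to $\cG$ has meager image if each point has a neighborhood with nowhere dense image.

\subsection{conformal perturbations}

For $\varphi_1,\dots,\varphi_k\in C^\infty(M)$ and $s\in\R^k$, we put $g_s=\exp(2\sum_is_i\varphi_i)g$. A map $F$ from an open subset of $\cG\times\R^p$ to $\R^r$ is {\it admissible} if, for all such families, $F(g_s,\lambda)$ is smooth in $(s,\lambda)$, and it and its derivatives are continuous in $(g,s,\lambda)$. For a single function $\varphi$, we denote the derivative at $s=0$ by $\delta_\varphi$.

Near a regular pair, the description $d=\min(d_0,d_1)$ persists for nearby metrics. The functions $d_0,d_1$ are admissible, and so is everything obtained from them by differentiation and the implicit function theorem.

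\begin{lem}\label{count}
Let $F$ be admissible, and suppose that the vectors $\delta_\varphi F(g,\lambda)$ for $\varphi\in C^\infty(M)$ span a space of dimension greater than $p$. Then $(g,\lambda)$ has a neighborhood in which the zero set of $F$ has nowhere dense projection to $\cG$.
\end{lem}

\begin{proof}
After composing $F$ with a linear map, we may assume that $r=p+1$, and that $\del F/\del s$ is invertible at $(g,\lambda)$ for some $\varphi_1,\dots,\varphi_r$. It remains invertible near $W\times B$, for an open neighborhood $W$ of $g$ and a closed ball $B$ about $\lambda$. The projection of the zero set in $W\times B$ is closed in $W$. For $\hat g\in W$, the zeros of $F(\hat g_s,\lambda')$ with $s$ small and $\lambda'\in B$ lie in a $p$-dimensional manifold. Its projection to the space $\R^{p+1}$ of the parameters $s$ has measure zero. Hence $\hat g$ is not an interior point of the projection.
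\end{proof}

Let $(x,y)\in R$ and $\ell=d(x,y)$. For $V\in T_{(x,y)}(M\times M)$, let $J_V$ be the normal Jacobi field along $\gamma_0$ whose boundary values are the normal components of $V$. Given a parallel unit normal field $e$ along $\gamma_0$, we define linear forms
\[
L_t(V)=\langle J_V(t),e(t)\rangle\qquad(0<t<\ell).
\]
Their restrictions to $T_{(x,y)}R$ are pairwise linearly independent. Indeed, the vector $(\dot\gamma_0(0),0)$ is transversal to $R$ and gives the zero field, so every normal Jacobi field comes from $T_{(x,y)}R$. The values of such a field at two distinct times are arbitrary, as $\gamma_0$ is minimizing.

Perturbations of the following kind are standard in the study of generic geodesic flows (compare \cite{KT}).

\begin{lem}\label{perturb}
Let $j\geq1$ and $\beta\in C_c^\infty(0,\ell)$. There is a function $\varphi$, supported arbitrarily close to $\gamma_0({\rm supp}\,\beta)$, such that in coordinates $V$ centered at $(x,y)$ we have
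\[
\delta_\varphi d_1=0,\qquad \delta_\varphi d_0=\int_0^\ell\beta(t)L_t(V)^j\,dt+O(|V|^{j+1}).
\]
\end{lem}

\begin{proof}
Take Fermi coordinates $(t,u_1,\dots,u_{n-1})$ along $\gamma_0$, with $u_1$ in the direction of $e$. Let $\varphi=\beta(t)u_1^j$ near $\gamma_0$, cut off away from it. The variation $\delta_\varphi d_i$ is the integral of $\varphi$ along the geodesic defining $d_i$. This vanishes for $i=1$. For $i=0$, that geodesic satisfies $u_1=L_t(V)+O(|V|^2)$, and its length element is $(1+O(|V|))\,dt$.
\end{proof}

\subsection{generic metrics are ample}

The next lemma is in the spirit of a theorem of Bernard and Contreras on minimizing measures (\cite{BC}).

\begin{lem}\label{finite}
For a generic metric, we have $m(x,y)\leq2n+1$ for all $x,y$.
\end{lem}

\begin{proof}
Put $k=2n+2$. Consider the space of tuples $(g,v_1,\dots,v_k)\in\cG\times(TM)^k$ such that the curves $\exp(tv_i)$, $0\leq t\leq 1$, are distinct minimizing geodesics with common endpoints. Fix such a tuple. Choose $\varphi_i\geq0$ which is positive at the midpoint of the $i$-th geodesic, and whose support misses the other geodesics. Choose an open neighborhood $W$ of $g$ and disjoint compact neighborhoods of the $v_i$. We take them so small that, for all tuples in them, the $i$-th geodesic misses the supports of the $\varphi_j$ with $j\neq i$, and the integral of $\varphi_i$ along it exceeds a constant $c>0$. The set $A$ of the metrics of these tuples is closed in $W$.

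Let $\hat g\in W$, and suppose that $\hat g_s,\hat g_{s'}\in A$ for small $s,s'\in\R^k$. Let $(x,y,\ell)$ and $(x',y',\ell')$ be the endpoints and lengths of corresponding tuples. If $s_i\geq s_i'$, the $i$-th geodesic for $\hat g_s$ has $\hat g_{s'}$-length at most $\ell-c(s_i-s_i')/2$. Comparing this with $\ell'$, and arguing symmetrically if $s_i\leq s'_i$, we obtain
\[
|s-s'|\leq C\big(|\ell-\ell'|+d(x,x')+d(y,y')\big).
\]
So the small $s$ with $\hat g_s\in A$ form a Lipschitz image of a subset of $M\times M\times\R$, which has measure zero in $\R^{2n+2}$. Hence $A$ is nowhere dense.
\end{proof}

\begin{prop}\label{genample}
A generic metric is ample.
\end{prop}

\begin{proof}
For a metric as in Lemma \ref{finite}, the continuous map sending a unit vector at $x$ to its cut point has finite fibers. Such a map of compact metric spaces does not lower the dimension (\cite{HuW} Theorem VI 7). By Proposition \ref{hebda}, a generic metric therefore has $R(x)\neq\emptyset$ for every $x$.

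For (A1), consider the triples $(g,x,w)$ such that $R(x)\neq\emptyset$ and $w\in T_xM\setminus\{0\}$ is annihilated by all the $\nu(x,y)$. Fix one. Take distinct points $y_1,\dots,y_{2n+1}\in R(x)$, and arcs through them transversal to $R(x)$. For a nearby triple $(\hat g,\hat x,\hat w)$, let $\hat y_i$ be the point of the $i$-th arc which forms a regular pair with $\hat x$, and put $F_i=\nu_{\hat g}(\hat x,\hat y_i)(\hat w)$.

Apply Lemma \ref{perturb} with $j=1$ to $(x,y_i)$, taking the support away from the segments to the other points. The other components of $F$ do not change, and $\delta_\varphi\hat y_i=0$. Hence $\delta_\varphi F_i=-\int\beta(t)L_t(w,0)\,dt$. The vector $w$ is not tangent to $\gamma_0$ because $\nu(w)=0$. So this integral is non-zero for suitable $e$ and $\beta$. Lemma \ref{count} applies with $p=\dim TM=2n$, and (A1) is generic.

The condition (A2) is open. Let $(x,y)$ be a regular pair for $g$, and continue it to nearby metrics by keeping $x$ fixed and moving $y$ on a transversal arc. Take $\varphi$ from Lemma \ref{perturb}, with $j=1$ and with $\beta\geq 0$ concentrated near a time $t$. The form $L_t$ is non-zero on both $T_xM$ and $T_yM$, so $\delta_\varphi(\xi_0+\xi_1)$ and $\delta_\varphi(\eta_0+\eta_1)$ are non-zero. Thus the pair is bent for small $s\neq0$, and (A2) is dense.
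\end{proof}

\subsection{counting jets}

\begin{prop}\label{nocompanion}
The ample metrics $g$ which have a companion $g'\neq g$ form a meager set.
\end{prop}

\begin{proof}
Fix such a pair $(g,g')$. It suffices to find a neighborhood of it in $\cG\times\cG$ in which the pairs of companions have nowhere dense projection to the first factor.

\medskip\noindent{\it Step 1: a regular pair.}
By (A2) and Corollary \ref{chord} (2), there is a bent pair $(x,y)$ with $g'_x\neq g_x$. By Lemma \ref{basic} (1), we can move $y$ so that $|\xi_1|'\neq1$. Then neither root in Corollary \ref{chord} (1) equals $1$. The line $\{\xi_a\}$ misses the origin, so the two roots give linearly independent covectors. We can thus fix a root $a\neq 1$ such that the vector $W_x$ which is $g'$-dual to $\xi_a$ is not tangent to $\gamma_0$. Let $W_y$ be $g'$-dual to $\eta_a$. Since the root is simple, $\nu(W_x)$ and $\mu(W_y)$ are non-zero.

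\medskip\noindent{\it Step 2: reduction to arcs.}
Put $q=n(n+1)/2$. For $z\in R(x)$ near $y$, let $a(z)$ be the root close to $a$, and put $\zeta(z)=\xi_{a(z)}(x,z)$. This is the covector of a $g'$-segment whose cut point is $z$. So $\zeta$ is a continuous injection into the $g'$-unit sphere, and has open image by invariance of domain. Hence there are $z_1,\dots,z_q\in R(x)\setminus\{y\}$ such that the squares of the $\zeta(z_i)$ form a basis of ${\rm Sym}^2T_x^\ast M$. Take arcs $C_i$ through the $z_i$, transversal to $R(x)$. Exchanging the roles of $x$ and $y$, choose $z_{q+1},\dots,z_{2q}\in R(y)\setminus\{x\}$ and $C_{q+1},\dots,C_{2q}$ in the same way. The segments of these $2q$ auxiliary pairs miss the interior of $\gamma_0$.

Let $\hat g$ be close to $g$. For each $i$, let $G_i$ be a field of quadratic forms on $T^\ast M$ along $C_i$, close near $z_i$ to the dual metric of $g'$. Using the covectors $\xi,\eta$ of $\hat g$, we make the following construction. For $x'$ near $x$ and $i\leq q$, take the $\hat g$-regular pair $(x',z)$ with $z\in C_i$ near $z_i$, and the root $b_i$ of $G_i(\eta_{b_i})=1$ close to $a(z_i)$. Let $G^x(x')$ be the unique quadratic form on $T^\ast_{x'}M$ with value $1$ on the $q$ resulting covectors $\xi_{b_i}$. Define $G^y$ near $y$ from the other arcs in the same way. For $(x',y')\in M\times M$ near $(x,y)$, we put
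\begin{equation}\label{defE}
E(x',y')=G^y(\eta_b)-1,\qquad\text{where }G^x(\xi_b)=1\text{ and }b\text{ is close to }a.
\end{equation}
Suppose that the $G_i$ are restrictions of the dual metric of a companion $\hat g'$ of $\hat g$, with $\hat g'$ close to $g'$. By Corollary \ref{chord} (1), $G^x$ and $G^y$ are then restrictions of this dual metric too, and $E$ vanishes on the $\hat g$-regular pairs.

\medskip\noindent{\it Step 3: a finite system.}
Take coordinates $(u,u')\in\R^{2n-1}\times\R$ on $M\times M$, centered at $(x,y)$, with $R=\{u'=0\}$. The $\hat g$-regular pairs form a graph $u'=\rho(u)$. We call $(0,\rho(0))$ the marked pair. Through the auxiliary pairs it determines a marked point on each $C_i$.

Fix $k$, and let $F$ be the $k$-jet of $u\mapsto E(u,\rho(u))$ at $u=0$. It depends only on $\hat g$ and on the $k$-jets $\lambda$ of the $G_i$ at the marked points. Each $G_i$ consists of $q$ functions of one variable, so
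\[
\lambda\in\R^p,\qquad p=2q^2(k+1).
\]
Replacing the $G_i$ by their Taylor polynomials, we see that $F(\hat g,\lambda)$ is admissible. Each pair of companions $(\hat g,\hat g')$ near $(g,g')$ gives a zero of $F$, which depends continuously on the pair. By Lemma \ref{count}, it remains to show that, for large $k$, the vectors $\delta_\varphi F$ span more than $p$ dimensions at the zero given by $(g,g')$.

\medskip\noindent{\it Step 4: the rank.}
Take $\varphi$ from Lemma \ref{perturb} with $2\leq j\leq k+1$, supported away from the auxiliary segments, and put $\theta=\delta_\varphi d_0$. We have $\delta_\varphi\rho=O(|u|^j)$. In particular, the marked points are stationary to first order. The functions $d_0,d_1$ of the auxiliary pairs do not change. Hence $\delta_\varphi G^x=\delta_\varphi G^y=0$.

Differentiating \eqref{defE}, we find that $\delta_\varphi E=D\theta(Y)$ for a smooth vector field $Y$ which does not depend on $\varphi$. With the coefficients evaluated at $(x,y)$, the differentiated equations read
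\[
(1-a)D_x\theta(W_x)+\nu(W_x)\,\delta_\varphi b=0,\qquad
\delta_\varphi E=2(1-a)D_y\theta(W_y)+2\mu(W_y)\,\delta_\varphi b.
\]
So the value of $Y$ at $(x,y)$ is
\[
Y_0=2(1-a)\Big(-\frac{\mu(W_y)}{\nu(W_x)}W_x,\ W_y\Big).
\]
By Step 1, we have $J_{Y_0}\neq0$. Choose $e$ and an open interval $I\subset(0,\ell)$ such that $L_t(Y_0)\neq0$ for $t\in I$. Then
\[
\delta_\varphi F=j\int\beta(t)L_t(Y_0)L_t(u,0)^{j-1}\,dt+O(|u|^j).
\]
As $\beta$ ranges over $C_c^\infty(I)$, the leading terms form a linear space of homogeneous polynomials of degree $j-1$. This space is closed, so it contains $L_t(u,0)^{j-1}$ for every $t\in I$. The $(j-1)$-th powers of $j$ pairwise independent linear forms are linearly independent, so its dimension is at least $j$. Leading terms of different degrees are independent. Hence the vectors $\delta_\varphi F$ span at least $\sum_{j=2}^{k+1}j>k^2/2$ dimensions, which exceeds $p$ for large $k$.
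\end{proof}

Propositions \ref{genample} and \ref{nocompanion}, together with Theorem \ref{diffeo}, give the following.

\begin{thm}\label{rigid2}
A generic metric on a closed manifold of dimension at least two is rigid.
\end{thm}

\begin{cor}\label{main}
Let $M$ be a closed manifold of dimension at least two, with a generic metric or a metric without conjugate points, and let $N$ be a Riemannian manifold. Then every isomorphism of bigraded rings $\MH^\ast_\ast(M)\cong\MH^\ast_\ast(N)$ induces an isometry $M\too N$. Moreover, the three conditions of Theorem \ref{intro2} are equivalent.
\end{cor}

\begin{proof}
The manifold $M$ is rigid by Theorems \ref{rigid1} and \ref{rigid2}, so the first assertion follows from Proposition \ref{ringtocut}. In Theorem \ref{intro2}, the implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. By Proposition \ref{gomi}, condition (3) says that $f$ is a cut isomorphism.
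\end{proof}

\section{Appendix}\label{appendix}

Here we prove the converse of Proposition \ref{ringtocut}, which was used in Example \ref{examples}. Gomi (\cite{G} Theorem 1.3) showed that the odd magnitude homology of a Riemannian manifold vanishes, and that
\begin{equation}\label{tensor}
\MH_{2k,\ell}(M)\cong\bigoplus_{\sum_id(x_{i-1},x_i)=\ell}V_{x_0x_1}\otimes\dots\otimes V_{x_{k-1}x_k}.
\end{equation}
We construct such an isomorphism in a way that keeps track of products, using magnitude homology with coefficients in modules as in Asao and Ivanov (\cite{AI}).

\begin{prop}\label{cuttoring}
Every cut isomorphism $M\too N$ is induced by an isomorphism of bigraded rings $\MH^\ast_\ast(M)\cong\MH^\ast_\ast(N)$.
\end{prop}

\begin{proof}
A {\it module} $A$ is a family of $\R$-graded abelian groups $A_y$ for $y\in M$, with maps $\rho_{yz}:A_y\too A_z$ of degree $d(y,z)$. We require that $\rho_{yy}={\rm id}$, and that $\rho_{zw}\rho_{yz}$ is $\rho_{yw}$ if $y\prec z\prec w$ and is zero otherwise. We denote by $A[s]$ the module with degrees raised by $s$. Put $C_k(A)=\bigoplus_{y_0\neq\dots\neq y_k}A_{y_0}$, with differential
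\[
a\,(y_0,\dots,y_k)\mapsto\rho_{y_0y_1}(a)\,(y_1,\dots,y_k)+a\,\del(y_0,\dots,y_k).
\]
This functor is exact, and commutes with direct sums and filtered colimits.

Let $\Z_x$ be the module which is $\Z$ at $x$, in degree zero, and vanishes elsewhere. Then $C_\ast(\Z_x)$ is the complex of magnitude chains starting at $x$. Let $Q_x$ be the module which is $\Z$ in degree $d(x,y)$ at each $y$, where $\rho_{yz}$ is $1$ if $x\prec y\prec z$ and is zero otherwise. It is free on one generator at $x$. Prefixing $x$ to the tuples with $y_0\neq x$ is a chain homotopy which shows that the homology of $C_\ast(Q_x)$ is $\Z$, in bidegree $(0,0)$.

For a unit speed geodesic $\gamma$ starting at $x$, let $A_\gamma$ be the colimit of the modules $Q_{\gamma(s)}[s]$ as $s\searrow0$. The transition maps send the generator to the element $1$ at $\gamma(s)$. They vanish on homology for degree reasons, so $C_\ast(A_\gamma)$ is acyclic. The element $1$ of $Q_{\gamma(s)}$ at $y$ survives in the colimit exactly when $x\prec\gamma(s)\prec y$. So $A_\gamma$ is $\Z$ at the points $\gamma(t)$ with $t>0$ and $\gamma|_{[0,t]}$ minimizing, and vanishes elsewhere. We obtain an exact sequence
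\[
0\too\bigoplus_yV_{xy}\otimes\Z_y[d(x,y)]\too\bigoplus_\gamma A_\gamma\too Q_x\too\Z_x\too0.
\]
Its connecting maps give isomorphisms $H_kC_\ast(\Z_x)\cong\bigoplus_yV_{xy}\otimes H_{k-2}C_\ast(\Z_y)[d(x,y)]$ for $k\geq1$. Iterating them gives \eqref{tensor}. In particular, the homology is free, and the cohomology is its dual.

A magnitude cocycle $\beta$ of degree $j$ acts on $C_\ast(A)$ by the chain map
\[
a\,(y_0,\dots,y_k)\cap\beta=\beta(y_{k-j},\dots,y_k)\,a\,(y_0,\dots,y_{k-j}).
\]
This is natural in $A$, so it commutes with the connecting maps. Under \eqref{tensor}, the cap product with a class of degree $2i$ is therefore its evaluation on the last $i$ factors. Since $(\alpha\beta)(c)=\alpha(c\cap\beta)$, the ring depends only on the set $M$, the groups $V_{xy}$, and the distances of the pairs with $V_{xy}\neq0$. A cut isomorphism identifies these data.
\end{proof}

\end{document}
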